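\documentclass[twoside,a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\hxi}{\widehat{\xi}}
\newcommand{\heta}{\widehat{\eta}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\bu}{\bullet}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Short proofs of the Ginoux--Semmelmann theorems\\ on imaginary K\"ahlerian Killing spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\begin{minipage}{140mm}\small
{\bf Abstract.} We give short proofs of the description and of the characterization, due to Ginoux and Semmelmann, of the doubly warped products with imaginary K\"ahlerian Killing spinors. The characterization is reduced to an ordinary differential equation along curves, and its hypotheses are needed at one point only.
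\end{minipage}\end{center}

\section{Introduction}

Throughout, $(\tM^{2n},g,J)$ is a connected K\"ahler spin manifold with Levi-Civita connection $\nabla$, K\"ahler form $\Omega=g(J\cdot,\cdot)$ and spinor bundle $\Sigma$. Our Clifford relation is $X\cdot Y+Y\cdot X=-2g(X,Y)$, with $g$ extended complex bilinearly. The Hermitian product of $\Sigma$ is linear in its first argument. We put $X_\pm:=\frac12(X\mp iJX)$, so that $(JX)_\pm=\pm iX_\pm$. The bundle $\Sigma$ is the orthogonal sum of the parallel subbundles $\Sigma_r:=\ker(\Omega\cdot{}-i(2r-n))$, $0\le r\le n$, and $X_\pm\cdot\Sigma_r\subset\Sigma_{r\pm1}$.

\begin{defi}
Let $\alpha\in\C^*$ and $0\le m<n$. A section $(\psi,\phi)$ of $\Sigma_m\oplus\Sigma_{m+1}$ is an \emph{$\alpha$-K\"ahlerian Killing spinor} if
\[\nabla_X\psi=-\alpha X_-\cdot\phi\qquad\text{and}\qquad\nabla_X\phi=-\alpha X_+\cdot\psi\]
for all $X\in T\tM$. It is \emph{imaginary} if $\alpha\in i\R$.
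\end{defi}

These spinors go back to K.-D. Kirchberg \cite{K}, who proved that a non-zero one can exist only if $n=2m+1$. As in \cite{GS}, we take these degrees for granted from now on, and we scale the metric and the sign of $\phi$ so that $\alpha=i$. The case of real $\alpha$ was treated by A. Moroianu \cite{M}.

In the imaginary case, N. Ginoux and U. Semmelmann \cite{GS} obtained two principal results. The first \cite[Thm.~3.9]{GS} determines the K\"ahler doubly warped products which carry such spinors, together with the equations induced on the base. The second \cite[Thm.~4.1]{GS} says that a complete $\tM$ is a doubly warped product with exponential warping as soon as $|\psi|=|\phi|$ and some real vector field sends $\psi$ to a multiple of $\phi$, not identically zero. It is the K\"ahler counterpart of H. Baum's theorem on imaginary Killing spinors of type~I \cite{Bm}. We reprove both results, and use none of the lemmas of \cite{GS}.

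The main simplification concerns the second result. In \cite{GS} the relation between $\psi$ and $\phi$ is made global through an equality case of the Cauchy--Schwarz inequality and analytic continuation. The shape operator of the level sets of $|\psi|$ is then computed from the Hessian of $|\psi|^2$, and the metric from brackets and Lie derivatives. We instead prescribe the expected shape operator as a differential equation for a unit vector $\nu$ along an arbitrary curve, and check in three lines that this equation preserves the relation $\nu\cdot\psi=i\phi$ (Lemma~\ref{l:ode}). This gives the global relation and the shape operator at once, from a hypothesis at a single point. The metric and the complex structure are then read off by parallel transport (Theorem~\ref{t:char}).

The first result is a statement about components, and its proof remains a computation. We arrange the equations in symmetric pairs and show that it is enough to impose them at the single parameter value $t=0$, even if the metric degenerates there. The three cases then follow by substitution (Theorem~\ref{t:dwp}), and the exponential case also becomes an equivalence. The characterization of $\C\mathrm H^n$ in \cite[Thm.~3.18]{GS} is a corollary.

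Several ideas are borrowed. The splitting of the spinors in Section~\ref{s:dwp}, the combinations $y_\pm$ and the differentiation leading to $\rho''=\rho$ are those of \cite{GS}. The use of the gradient flow comes from \cite{Bm,GS}. It was later extended by Ginoux, Habib, Pilca and Semmelmann \cite{GHPS} to functions whose Hessian is known to have two eigenvalues. For ordinary imaginary Killing spinors, Baum's type~I condition also spreads from one point, because it is the vanishing of a constant; Hirsch and Zhang \cite{HZ} propagate related identities by differential equations. The equation of Lemma~\ref{l:ode} is suggested by the motion of a null line in $\C^{n,1}$, in the cone picture found in \cite{BH,MM}, but our proof does not use that picture.

\section{An integrability condition along curves}

Let $(\psi,\phi)$ be a non-zero $i$-K\"ahlerian Killing spinor. In terms of $\Phi:=i\phi$ the equations read
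\begin{equation}\label{e:KKS}
\nabla_X\Phi=X_+\cdot\psi,\qquad\nabla_X\psi=-X_-\cdot\Phi .
\end{equation}
They say that the pair is parallel for some linear connection, so the pair has no zero. Following \cite{GS}, define a vector field $V$ by $g(V,X):=\operatorname{Im}\langle X_+\cdot\psi,\phi\rangle$. For reasons of degree, $g(V,X)=\operatorname{Re}\langle X\cdot\psi,\Phi\rangle$ and
\begin{equation}\label{e:grad}
X(|\psi|^2)=-2\operatorname{Re}\langle X\cdot\Phi,\psi\rangle=2g(V,X).
\end{equation}
For tangent vectors $\nu$ and $X$ we set
\[B(\nu,X):=X-g(X,\nu)\nu+g(X,J\nu)J\nu .\]

\begin{lem}\label{l:ode}
Let $c:[0,1]\to\tM$ be a smooth curve and $\nu_0$ a unit vector at $c(0)$ with $\nu_0\cdot\psi=\Phi$. Then the solution of
\[\nabla_{\dot c}\,\nu=B(\nu,\dot c),\qquad\nu(0)=\nu_0\]
exists on $[0,1]$, has unit length and satisfies $\nu\cdot\psi=\Phi$ along $c$.
\end{lem}

\begin{proof}
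Write $X=\dot c$. If $|\nu|=1$, then $B(\nu,X)\perp\nu$. In a parallel frame we are therefore integrating a time-dependent vector field on the unit sphere, which is compact. This gives the first two claims.

Put $\chi:=\nu\cdot\psi-\Phi$. Its component in $\Sigma_{m-1}$ is $\chi_{m-1}=\nu_-\cdot\psi$. The Clifford relation gives
\[\nu\cdot X_-\cdot\nu=X_--\big(g(X,\nu)-ig(X,J\nu)\big)\nu .\]
Using \eqref{e:KKS} and $\Phi=\nu\cdot\psi-\chi$, we get
\begin{align*}
\nabla_X\chi&=B(\nu,X)\cdot\psi-\nu\cdot X_-\cdot(\nu\cdot\psi-\chi)-X_+\cdot\psi\\
&=g(X,J\nu)\,(J\nu-i\nu)\cdot\psi+\nu\cdot X_-\cdot\chi\\
&=-2i\,g(X,J\nu)\,\chi_{m-1}+\nu\cdot X_-\cdot\chi .
\end{align*}
This is a homogeneous linear equation for $\chi$, and $\chi(0)=0$. Hence $\chi=0$.
\end{proof}

\begin{prop}\label{p:nu}
Suppose that at some point $|\psi|=|\phi|$ and $W\cdot\psi=\mu\phi$, where $W$ is a real tangent vector and $\mu\in\C^*$. Then $\psi$ has no zero, $\nu:=\operatorname{grad}\log|\psi|$ is a unit vector field, and on all of $\tM$
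\[\nu\cdot\psi=\Phi,\qquad V=|\psi|^2\nu,\qquad\nabla_X\nu=B(\nu,X).\]
\end{prop}

\begin{proof}
At the given point $W_-\cdot\psi=0$ for reasons of degree, so $JW\cdot\psi=iW\cdot\psi$. Write $i/\mu=p+iq$ with $p,q$ real. Then $\nu_0:=pW+qJW$ satisfies $\nu_0\cdot\psi=\Phi$, and $|\nu_0|=1$ because $|\psi|=|\Phi|\ne0$.

By Lemma~\ref{l:ode} and connectedness, every point carries a unit vector $\nu$ with $\nu\cdot\psi=\Phi$. Thus $\psi$ has no zero, as the pair has none, and consequently $\nu$ is unique. Moreover $g(V,X)=\operatorname{Re}\langle X\cdot\psi,\nu\cdot\psi\rangle=|\psi|^2g(\nu,X)$. By \eqref{e:grad}, $\nu=\operatorname{grad}\log|\psi|$, which is smooth. Finally, uniqueness shows that along any curve $\nu$ coincides with the solution given by Lemma~\ref{l:ode}. Hence $\nabla_X\nu=B(\nu,X)$.
\end{proof}

\section{The spinor equation on doubly warped products}\label{s:dwp}

A \emph{minimal Riemannian flow} is a Riemannian manifold $(M^{2n-1},\hg)$ with a unit Killing field $\hxi$. We write $\heta:=\hg(\hxi,\cdot)$, $H:=\hxi^\perp$ and $\hh:=\nabla^M\hxi|_H$. The letters $Z,Z'$ always denote sections of $H\to M$. The \emph{transversal connection} is the metric connection on $H$ given by
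\[\hn_ZZ':=(\nabla^M_ZZ')^H,\qquad\hn_{\hxi}Z:=[\hxi,Z]^H.\]
A \emph{transversal K\"ahler structure} is a $\hn$-parallel orthogonal complex structure on $H$. The flow is \emph{Sasakian} if $\hh$ is such a structure.

\begin{defi}\label{d:dwp}
Let $M$ be a connected minimal Riemannian flow with a transversal K\"ahler structure $J$, and let $\rho,\sigma$ be positive smooth functions on an open interval $I$. On $\tM:=M\times I$ put
\[g:=dt^2+\rho^2\sigma^2\,\heta^2+\rho^2\,\hg|_H,\qquad\nu:=\partial_t,\qquad\xi:=\frac{\hxi}{\rho\sigma},\]
and extend $J$ by $J\xi=\nu$, $J\nu=-\xi$. If $(\tM,g,J)$ is K\"ahler, we call it a \emph{K\"ahler doubly warped product}.
\end{defi}

The following \emph{normalizations} change the data but not the K\"ahler manifold: translating $t$, replacing $(t,\hxi)$ by $(-t,-\hxi)$, and replacing
\begin{equation}\label{e:norm}
(\heta,\ \hg|_H,\ \rho,\ \sigma)\quad\text{by}\quad(\lambda\heta,\ \tau^2\hg|_H,\ \rho/\tau,\ \tau\sigma/\lambda)
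\end{equation}
for constants $\lambda,\tau>0$. For $\lambda=\tau^2$ this is a $\mathcal D$-homothety. For $\tau=1$ it is the rescaling of $\hxi$ made in \cite[Rem.~3.5]{GS}.

Fix a K\"ahler doubly warped product and put $a:=\rho'/\rho$, $b:=(\rho\sigma)'/(\rho\sigma)$. We extend $\hn$ to a metric connection on $T\tM$ by requiring $\hn\nu=\hn\xi=0$ and $\hn_\nu(Z/\rho)=0$. We regard $X\wedge Y$ as the endomorphism $g(X,\cdot)Y-g(Y,\cdot)X$, and write $J_H$ for $J|_H$ extended by zero.

\begin{lem}\label{l:LC}
We have $\hh=-\frac{\rho'}{\sigma}J$ and
\[\nabla_\nu=\hn_\nu,\qquad\nabla_Z=\hn_Z+a\,(\nu\wedge Z+J\nu\wedge JZ),\qquad\nabla_\xi=\hn_\xi+b\,\nu\wedge\xi-aJ_H .\]
\end{lem}

\begin{proof}
For any metric $dt^2+g_t$ one has $\nabla_\nu\nu=0$, and $\nabla_\nu X=\nabla_X\nu=\frac12g_t^{-1}\dot g_tX$ for vector fields $X$ on $M$. This gives the first formula, as well as $\nabla_Z\nu=aZ$ and $\nabla_\xi\nu=b\xi$. Applying $-J$, which is parallel, we get $\nabla_Z\xi=-aJZ$ and $\nabla_\xi\xi=-b\nu$. As both connections are metric, only the part from $H$ to $H$ remains to be found. The Koszul formula gives $(\nabla_ZZ')^H=\hn_ZZ'$, since $\rho$ is constant along $M$. Also $(\nabla_\xi Z)^H=[\xi,Z]^H+\nabla_Z\xi=\hn_\xi Z-aJZ$. Finally,
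\[2a\rho^2\,\hg(JZ,Z')=g([Z,Z'],\xi)=\rho\sigma\,\heta([Z,Z'])=-2\rho\sigma\,\hg(\hh Z,Z').\qedhere\]
\end{proof}

Now let $M$ be spin, let $\tM$ carry the product spin structure, and let $n=2m+1$. Parallel transport along the $t$-lines makes $\Sigma$ the pull-back of a bundle on $M$, with $\nabla_\nu=\partial_t$. The operators $\nu\cdot$, $\xi\cdot$ and $Z\bu{}:=\rho^{-1}Z\cdot{}$ are then independent of $t$. So is the spin lift of $\hn$ in directions tangent to $M$, because its connection forms in an adapted frame are those of the transversal connection. This lift commutes with $\nu\cdot$ and $\xi\cdot$.

Let $S$ be the $(-i)$-eigenbundle of $\xi\cdot\nu\cdot{}$. It is the spinor bundle of $H$, with Clifford multiplication $\bu$ and transversal connection $\hn$, and is identified as usual with that of $M$. Its $\hn$-parallel sections over $M$ are the \emph{transversally parallel spinors}. Since $\nu_\pm=\frac12(\nu\pm i\xi)$, every $v\in S$ satisfies
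\begin{equation}\label{e:rules}
\nu_-\cdot v=0,\qquad\nu_+\cdot v=\nu\cdot v,\qquad\nu_+\cdot\nu\cdot v=0,\qquad\nu_-\cdot\nu\cdot v=-v .
\end{equation}
With $S_r:=S\cap\Sigma_r$ we have $\Sigma_r=S_r\oplus\nu\cdot S_{r-1}$. The form $\Omega_H:=\Omega-\xi\wedge\nu$ acts on $S_r$ and on $\nu\cdot S_r$ by $2i(r-m)$. For a unit vector $e\in H$, the condition $e_\pm\cdot v=0$ means $e\cdot Je\cdot v=\pm iv$. Summing over a unitary basis of $H$, we find for $v\in S_r\setminus\{0\}$:
\begin{equation}\label{e:inj}
Z_+\bu v=0\ \ \forall Z\ \Longrightarrow\ r=2m,\qquad\qquad Z_-\bu v=0\ \ \forall Z\ \Longrightarrow\ r=0 .
\end{equation}

\begin{lem}\label{l:system}
Write a section of $\Sigma_m\oplus\Sigma_{m+1}$ as
\[\psi=x_-+\nu\cdot s_-,\qquad i\phi=\Phi=s_++\nu\cdot x_+,\qquad x_\pm\in S_m,\quad s_\pm\in S_{m\pm1}.\]
It is an $i$-K\"ahlerian Killing spinor if and only if, for both signs and all $Z$,
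\begin{align}
\partial_ts_\pm&=0,&\partial_tx_\pm&=x_\mp,\label{e:t}\\
\hn_Zs_\pm&=-Z_\pm\bu(\rho'x_\pm-\rho x_\mp),&\hn_Zx_\pm&=-\rho'Z_\mp\bu s_\pm-\rho Z_\pm\bu s_\mp,\label{e:Z}\\
\hn_{\hxi}s_\pm&=\pm\tfrac i2(\rho'\sigma-\rho\sigma')s_\pm,&\hn_{\hxi}x_\pm&=\pm\tfrac i2\big((\rho\sigma)'x_\pm-2\rho\sigma x_\mp\big).\label{e:xi}
\end{align}
\end{lem}

\begin{proof}
On spinors, $X\wedge Y$ acts as $\frac12X\cdot Y$ for $X\perp Y$, and $J_H$ acts as $\frac12\Omega_H$. So Lemma~\ref{l:LC} lifts to
\[\nabla_Z=\hn_Z+a\,(\nu_+\cdot Z_-+\nu_-\cdot Z_+),\qquad\nabla_\xi=\hn_\xi+\tfrac b2\,\nu\cdot\xi-\tfrac a2\,\Omega_H .\]
For sections $v$ of $S_r$ and $w$ of $S_{r-1}$, the rules \eqref{e:rules} turn this into
\begin{equation}\label{e:nabla}
\begin{aligned}
\nabla_Z(v+\nu\cdot w)&=\hn_Zv+\rho'Z_+\bu w+\nu\cdot\big(\hn_Zw+\rho'Z_-\bu v\big),\\
\nabla_{\hxi}\,v&=\hn_{\hxi}v+i\big(\tfrac12(\rho\sigma)'-(r-m)\rho'\sigma\big)v,\\
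\nabla_{\hxi}(\nu\cdot w)&=\nu\cdot\Big(\hn_{\hxi}w-i\big(\tfrac12(\rho\sigma)'+(r-1-m)\rho'\sigma\big)w\Big).
\end{aligned}
\end{equation}
By \eqref{e:rules} and $\xi_\pm=\mp i\nu_\pm$, the right-hand sides of \eqref{e:KKS} are
\[\begin{array}{c|c|c|c}
X&\nu&Z&\hxi\\\hline
X_+\cdot\psi&\nu\cdot x_-&\rho\,(Z_+\bu x_--\nu\cdot Z_+\bu s_-)&-i\rho\sigma\,\nu\cdot x_-\\
-X_-\cdot\Phi&x_+&\rho\,(-Z_-\bu s_++\nu\cdot Z_-\bu x_+)&i\rho\sigma\,x_+
\end{array}\]
Comparing components in $S$ and in $\nu\cdot S$, the three columns give \eqref{e:t}, \eqref{e:Z} and \eqref{e:xi}.
\end{proof}

\begin{thm}[{\cite[Thm.~3.9]{GS}}]\label{t:dwp}
Let $\tM$ be a K\"ahler spin doubly warped product of complex dimension $n=2m+1\geq3$. If $\tM$ has a non-zero $i$-K\"ahlerian Killing spinor, then after normalization $M$ is Sasakian with $\hh=-J$, $\sigma=\rho'$, and $\rho$ is one of $e^t$, $\sinh$, $\cosh$, with $I\subset(0,\infty)$ in the last two cases.

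For these products the $i$-K\"ahlerian Killing spinors are as follows, where $y_\pm:=\rho'x_\pm-\rho x_\mp$.
\begin{itemize}
\item[i)] Let $\rho=e^t$. They correspond bijectively to the sections $(s_+,s_-,y,u)$ of $S_{m+1}\oplus S_{m-1}\oplus S_m\oplus S_m$ over $M$ with
\[\hn y=0,\quad\ \hn_{\hxi}s_\pm=0,\quad\ \hn_Zs_\pm=\mp Z_\pm\bu y,\quad\ \hn_{\hxi}u=iy,\quad\ \hn_Zu=-Z_-\bu s_+-Z_+\bu s_-,\]
through $x_+=e^tu-\sinh(t)y$ and $x_-=e^tu-\cosh(t)y$; here $y=y_+=-y_-$. If there is a non-zero solution, then $M$ has a non-zero transversally parallel spinor. Conversely, each transversally parallel section $u$ of $S_m$ gives the solution
\begin{equation}\label{e:special}
\psi=e^tu,\qquad\phi=-ie^t\,\nu\cdot u .
\end{equation}
A solution has this form if and only if $\nu\cdot\psi=i\phi$, and if and only if $x_+$ is transversally parallel on one (hence every) slice $M\times\{t\}$.
\item[ii)] Let $\rho=\sinh$ and $\kappa=1$. They correspond bijectively to the sections $(s_+,y_+,y_-,s_-)$ of $S_{m+1}\oplus S_m\oplus S_m\oplus S_{m-1}$ over $M$ with
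\begin{equation}\label{e:kappa}
\hn_{\hxi}s_\pm=\pm\tfrac{i\kappa}2s_\pm,\quad\ \hn_{\hxi}y_\pm=\pm\tfrac{i\kappa}2y_\pm,\quad\ \hn_Zs_\pm=-Z_\pm\bu y_\pm,\quad\ \hn_Zy_\pm=-\kappa Z_\mp\bu s_\pm .
\end{equation}
\item[iii)] Let $\rho=\cosh$. The same holds with $\kappa=-1$.
\end{itemize}
\end{thm}

\begin{proof}
We first note that, on any slice,
\begin{equation}\label{e:vanish}
\hn_Zx_+=0\ \text{ for all }Z\quad\Longrightarrow\quad Z_+\bu s_-=\rho'Z_-\bu s_+=0\ \text{ for all }Z,
\end{equation}
as one sees by writing \eqref{e:Z} for $Z$ and for $JZ$. The same holds with all signs reversed.

Take a non-zero solution. By \eqref{e:t}, the $t$-derivative of the first equation in \eqref{e:Z} is $(\rho''-\rho)Z_\pm\bu x_\pm=0$. Suppose that $\rho''\neq\rho$ at some $t$. Since $0<m<2m$, \eqref{e:inj} gives $x_\pm=0$ on that slice. Then \eqref{e:vanish} and \eqref{e:inj} give $s_\pm=0$ there, although the pair has no zero. Hence $\rho''=\rho$.

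By Lemma~\ref{l:LC}, $\rho'/\sigma$ is constant, and it is non-zero because $\rho''>0$. Reversing $t$ if necessary and rescaling $\hxi$, we make it equal to $1$. Then $\hh=-J$, so $M$ is Sasakian. A $\mathcal D$-homothety brings the constant $\kappa:=(\rho')^2-\rho^2$ to $0$, $1$ or $-1$. As $\rho,\rho'>0$, a translation of $t$ gives the three functions listed.

Now let $\rho$ be one of them, regarded as a function on $\R$, and let $\sigma=\rho'$. The solutions of \eqref{e:t} extend to $M\times\R$ and are freely determined by their values at $t=0$. For such a solution $\partial_ty_\pm=0$, and \eqref{e:Z}, \eqref{e:xi} read
\begin{align*}
\hn_Zs_\pm&=-Z_\pm\bu y_\pm,&\hn_{\hxi}s_\pm&=\pm\tfrac{i\kappa}2s_\pm,\\
\hn_Zx_\pm&=-\rho'Z_\mp\bu s_\pm-\rho Z_\pm\bu s_\mp,&\hn_{\hxi}x_\pm&=\pm\tfrac i2(\rho'y_\pm-\rho y_\mp).
\end{align*}
The first line does not depend on $t$. In the second line, each side $f_\pm$ of each equation satisfies $\partial_tf_\pm=f_\mp$. So the system holds on $I$ if and only if it holds at $t=0$, whether or not $0\in I$. At $t=0$ we have
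\[\begin{array}{c|c|c|c}
\rho&e^t&\sinh&\cosh\\\hline
(\rho',\rho)&(1,1)&(1,0)&(0,1)\\
y_\pm&\pm(x_+-x_-)&x_\pm&-x_\mp
\end{array}\]
Substituting the last two columns gives \eqref{e:kappa}. For the first column, put $u:=x_+|_{t=0}$ and $y:=y_+$. The equations for $x_+$ and $x_-$ then have the same right-hand sides, so they amount to the stated equations for $u$ together with $\hn y=0$.

It remains to check the last claims of i). The spinor $y$ is transversally parallel. If $y=0$, so are $s_\pm$, and if these vanish too, so is $u$. The solutions \eqref{e:special} are exactly those with $y=0$ and $s_\pm=0$. By $\nu\cdot\psi-\Phi=\nu\cdot(x_--x_+)-s_+-s_-$, this condition is equivalent to $\nu\cdot\psi=i\phi$. It implies that $x_+=e^tu$ is transversally parallel. Conversely, if $\hn x_+=0$ on a slice, then $y=0$ by \eqref{e:xi}, and $s_\pm=0$ by \eqref{e:vanish} and \eqref{e:inj}.
\end{proof}

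\begin{rem}
To recover the notation of \cite[Thm.~3.9]{GS}, let $X$ act on $\Sigma_r|_M$ by $(-1)^rX\cdot\nu\cdot{}$, which is the Clifford multiplication of $M$ used there, and put
\[\big(\varphi_{\frac{n+1}2},\ \varphi_{\frac{n-1}2},\ \widetilde\varphi_{\frac{n-1}2},\ \widetilde\varphi_{\frac{n-3}2}\big)=(-is_+,\ -i\nu\cdot y_+,\ y_-,\ \nu\cdot s_-).\]
Then \eqref{e:kappa} becomes the systems given there in ii) and iii). In case i) one has in addition $\phi_{\frac{n-1}2}=-i\nu\cdot x_+$, $\widetilde\psi_{\frac{n-3}2}=-is_-$ and, when $y=0$, $\widehat\phi_{\frac{n-1}2}=-i\nu\cdot u$. The equation for $\hn_Z\widetilde\psi_{\frac{n-3}2}$ comes out with the factor $(-1)^{\frac{n-1}2}$. This agrees with the proof in \cite{GS}; the opposite sign in the statement of the arXiv version is a misprint.
\end{rem}

The next result rests on the same holonomy argument as in \cite{GS}, which goes back to \cite{Br}, but it needs no passage through Killing spinors on $M$.

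\begin{cor}[{\cite[Thm.~3.18]{GS}}]
In case {\rm ii)}, let $M$ be complete and simply connected and let $I=(0,\infty)$. If $\tM$ has a non-zero $i$-K\"ahlerian Killing spinor, then it is holomorphically isometric to $\C\mathrm H^n$ minus a point.
\end{cor}

\begin{proof}
The cone $C$ over the Sasakian manifold $M$ is the K\"ahler doubly warped product with $\rho=t$ and $\sigma=1$. By \eqref{e:nabla}, the system \eqref{e:kappa} with $\kappa=1$ says that $s_++\nu\cdot y_+$ and $y_-+\nu\cdot s_-$ are parallel spinors on $C$, of degrees $m+1$ and $m$. One of them is non-zero, so $C$ is Ricci-flat. The cone over a complete simply connected manifold is flat or irreducible \cite{G}. By Berger's classification \cite[Ch.~10]{Be}, a simply connected irreducible Ricci-flat K\"ahler manifold of odd complex dimension $n$ has holonomy $\mathrm{SU}(n)$. This group fixes no non-zero spinor of degree $0<r<n$, as it acts on such spinors by an $r$-th exterior power of $\C^n$. So $C$ is flat, and $M$ is the round sphere with its standard Sasakian structure. Then Definition~\ref{d:dwp} describes $\C\mathrm H^n$ in polar coordinates.
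\end{proof}

\section{Classification under a condition at one point}

The hypotheses of \cite[Thm.~4.1]{GS} are that $|\psi|=|\phi|$ and $W\cdot\psi=\mu\phi$ on all of $\tM$, for a real vector field $W$ and a continuous function $\mu\not\equiv0$. They imply those of the following theorem, at any point where $\mu\neq0$.

\begin{thm}\label{t:char}
Let $(\psi,\phi)$ be a non-zero $i$-K\"ahlerian Killing spinor on a connected complete K\"ahler spin manifold $\tM$. Suppose that at some point $|\psi|=|\phi|$ and $W\cdot\psi=\mu\phi$, where $W$ is a real tangent vector and $\mu\in\C^*$. Then $V$ has no zero, and $\tM$ is holomorphically isometric to the doubly warped product $M\times\R$ with $\rho=\sigma=e^t$ over the Sasakian manifold $M=\{|\psi|=1\}$. Moreover, $(\psi,\phi)$ is given by \eqref{e:special} for a transversally parallel spinor $u$ on $M$.
\end{thm}

\begin{proof}
By Proposition~\ref{p:nu}, the function $t:=\log|\psi|$ has a unit gradient $\nu$, and $V=e^{2t}\nu$ has no zero. With $\xi:=-J\nu$ and $H:=\{\nu,\xi\}^\perp$, the identity $\nabla_X\nu=B(\nu,X)$ reads
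\begin{equation}\label{e:shape}
\nabla_\nu\nu=0,\qquad\nabla_\xi\nu=2\xi,\qquad\nabla_Z\nu=Z\quad(Z\in H).
\end{equation}
As $\tM$ is complete, $\nu$ has a global flow $F_s$, and $t\circ F_s=t+s$. So $M=t^{-1}(0)$ is a non-empty hypersurface, and $F(p,s):=F_s(p)$ is a diffeomorphism $M\times\R\to\tM$, with inverse $q\mapsto(F_{-t(q)}(q),t(q))$. Let $\hg$ and $\hxi$ be the restrictions of $g$ and $\xi$ to $M$.

Applying $-J$ to \eqref{e:shape} and projecting to $TM$ gives $\nabla^M_{\hxi}\hxi=0$ and $\nabla^M_Z\hxi=-JZ$. Thus $\hxi$ is a unit Killing field with $\hh=-J$. The transversal connection is $\hn_ZZ'=(\nabla_ZZ')^H$, $\hn_{\hxi}Z=(\nabla_\xi Z)^H+JZ$. It commutes with $J$, so $M$ is Sasakian.

Along a flow line, $\nu$, $\xi$ and $H$ are parallel. For $Y_0\in TM$, the field $Y(s)=dF_s(Y_0)$ satisfies $\nabla_\nu Y=\nabla_Y\nu$. By \eqref{e:shape}, $dF_s$ is therefore parallel transport multiplied by $e^{2s}$ on $\R\xi$ and by $e^s$ on $H$. Parallel transport preserves $g$ and $J$, so
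\[F^*g=dt^2+e^{4t}\,\heta^2+e^{2t}\,\hg|_H,\]
and $F^*J$ is the complex structure of Definition~\ref{d:dwp}. The spin structure of $M\times\R$ is the product one for its restriction to $M$.

Finally, $\nu\cdot\psi=\Phi$ means that $s_\pm=0$ and $x_+=x_-$ in Lemma~\ref{l:system}, which is valid for $n=1$ too. Then \eqref{e:t} gives $x_\pm=e^tu$ with $u$ independent of $t$, and \eqref{e:Z}, \eqref{e:xi} give $\hn u=0$.
\end{proof}

\end{document}
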